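\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fix}{\operatorname{Fix}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Random products of projections]{Random products of projections in uniformly convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \textit{Mathematics Subject Classification}: 47A05, 47A35, 46B03, 46B20.}
\thanks{\textit{Key words}: random products, contractive projections, weak convergence, uniform convexity.}

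\begin{abstract}
We show that the Amemiya--Ando theorem on the weak convergence of random products fails in uniformly convex Banach spaces.
The counterexample consists of four projections of norm one on a space arbitrarily close to Hilbert space. We also prove
that three projections never suffice. This settles the problem, left open by Dye, Khamsi and Reich, of whether smoothness
is needed in the Banach space version of the theorem.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

\noindent 1.1. Let $T_1,\dots,T_N$ be contractions on a Banach space $X$, that is, linear operators of norm at most one,
and write $[N]=\{1,\dots,N\}$. Any map $r\colon\{1,2,\dots\}\to[N]$ determines a sequence of operators
\begin{equation} \label{e1.1}
S_n=T_{r(n)}\cdots T_{r(2)}\,T_{r(1)}
\end{equation}
which is called a \emph{random} (or \emph{unrestricted}) \emph{product} of $T_1,\dots,T_N$. The name is traditional: the map
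$r$ is arbitrary, and no probability is involved. The product \emph{converges weakly} if the sequence $(S_nx)$ has a weak
limit for every $x\in X$. This paper is concerned with the geometric assumptions on $X$ under which all such products
converge weakly.
\medskip

\noindent 1.2. The model case is that of orthogonal projections on a Hilbert space. If $r$ is periodic, then $(S_nx)$
converges in norm, by the theorems of von Neumann and Halperin \cite{Ha}. For arbitrary $r$, Amemiya and Ando \cite{AA} proved
in 1965 that $(S_nx)$ converges weakly. Their conclusion cannot be upgraded to norm convergence. This was shown by
Paszkiewicz \cite{Pa} with five projections, and by Kopeck\'{a} and M\"{u}ller \cite{KM} with three; see also \cite{KP}.
\medskip

\noindent 1.3. Outside Hilbert space, the results are usually formulated for the following classes of operators.
\begin{defn}[\cite{DKR}] \label{d1.1}
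A contraction $T$ on $X$ satisfies \emph{condition $(W)$} if $x_n-Tx_n\to0$ weakly for every bounded sequence $(x_n)$ with
$\|x_n\|-\|Tx_n\|\to0$. It satisfies \emph{condition $(S)$} if $\|x_n-Tx_n\|\to0$ for every such sequence.
\end{defn}
The main examples are the projections of norm one on a uniformly convex space. Such a projection $P$ obeys
$\|Px\|\le\|(x+Px)/2\|$, and so it satisfies $(S)$. Periodic products of these projections converge in norm, by the work of
Bruck and Reich \cite{BR}.

In 1991, Dye, Khamsi and Reich \cite{DKR} extended the Amemiya--Ando theorem as follows: if $X$ is reflexive and \emph{smooth},
then every random product of finitely many contractions satisfying $(W)$ converges weakly. Smoothness supplies conserved
quantities. Indeed, if $f\neq0$ is fixed by all the operators, then their adjoints preserve the set
\begin{equation} \label{e1.2}
\{x^*\in X^*:\ \|x^*\|=1 \text{ and } x^*(f)=\|f\|\}.
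\end{equation}
When this set is a singleton, its element is constant along every orbit.
\medskip

\noindent 1.4. The theorem of Dye, Khamsi and Reich left open the problem of whether the same conclusion holds in every
reflexive space. There was good evidence for a positive answer. Smoothness is not needed for periodic products, and it is
not needed in finite dimensions \cite{EKN}. Moreover, Lin \cite{Lin} proved that it is enough for the sets in \eqref{e1.2}
to be norm compact. To our knowledge, this is the strongest earlier result on the problem.

We shall see that the answer is negative, even for projections on a uniformly convex space. We shall also determine, for each
of the three classes of operators above, the least number of operators in a counterexample.


\section{Statement of the main results}

\noindent 2.1. \textbf{Divergent products.} All spaces are real, and the norm of a Hilbert space is always denoted by $|\cdot|$.
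Given $\eps>0$, we say that a norm $\|\cdot\|$ on $\ell_2$ is \emph{$\eps$-Euclidean} if for every $x,y\in\ell_2$ we have
\begin{equation} \label{e2.1}
(1+\eps)^{-1}|x|\le\|x\|\le(1+\eps)|x|
\end{equation}
and
\begin{equation} \label{e2.2}
\|x\|^2+(1+\eps)^{-4}\|y\|^2\le\frac{\|x+y\|^2+\|x-y\|^2}{2}.
\end{equation}
By \eqref{e2.2}, such a norm is uniformly convex, with modulus of power type $2$.
\begin{thm} \label{t2.1}
For every $\eps>0$ there exist an $\eps$-Euclidean norm $\|\cdot\|$ on $\ell_2$ and four linear projections of norm one on
$(\ell_2,\|\cdot\|)$, three of which commute, having a random product which does not converge weakly.
\end{thm}
If we do not insist on projections, then fewer operators are needed.
\begin{thm} \label{t2.2}
Let $\eps>0$. Each of the following exists on $\ell_2$, equipped with a suitable $\eps$-Euclidean norm.
\begin{enumerate}
\item[(a)] Two contractions satisfying $(W)$ with a random product which does not converge weakly.
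\item[(b)] Three contractions satisfying $(S)$ with a random product which does not converge weakly.
\end{enumerate}
\end{thm}

\noindent 2.2. \textbf{Convergence for small families.} By the mean ergodic theorem, the powers of one contraction satisfying
$(W)$ on a reflexive space converge weakly. Hence the number two in Theorem \ref{t2.2} is optimal. Our last result shows that
the numbers three and four are optimal as well.
\begin{thm} \label{t2.3}
The following hold, with no smoothness assumption.
\begin{enumerate}
\item[(a)] On a reflexive Banach space, every random product of two contractions satisfying $(S)$ converges weakly.
\item[(b)] On a uniformly convex Banach space, every random product of three linear projections of norm one converges weakly.
\end{enumerate}
\end{thm}

\noindent 2.3. \textbf{On the proofs.} The operators of Theorem \ref{t2.2} act on a space of the form $\R\oplus H$. The second
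coordinate of an orbit is carried along an orthogonal sequence in $H$, as in the examples of \cite{Pa,KM}. On the way it makes
small contributions to the first coordinate, and these make the first coordinate oscillate. In Section 4 we show that the
operators become contractions for an $\eps$-Euclidean norm as soon as the total contribution is bounded uniformly over all
products.

This boundedness is the main issue. If a single product could collect a contribution of order one from each of $J$ orthonormal
vectors, then its norm would be of order at least $\sqrt{J}$. We therefore design the operators so that a product which carries
one vector a long way destroys almost everything else. This is done in Sections 4 and 5, and in Section 6 we pass from
contractions to projections. In the setting of Theorem \ref{t2.3}, on the other hand, contributions from different vectors can
always be added up, and in Section 7 we turn this into a proof of convergence.


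\section{Background material}

\noindent 3.1. \textbf{Words.} A \emph{word} is a finite, possibly empty, sequence $w=(i_1,\dots,i_t)$ in $[N]$. If $i\in[N]$,
then $iw$ stands for $(i,i_1,\dots,i_t)$. Given operators $T_1,\dots,T_N$ we set $T_w=T_{i_t}\cdots T_{i_1}$ and
$T_\emptyset=I$. If these operators are contractions, then
\begin{equation} \label{e3.1}
\|T_wx-x\|\le\sum_{j=1}^t\|T_{i_j}x-x\|.
\end{equation}

\noindent 3.2. \textbf{Suprema of quadratic forms.} Let $Y$ be a Hilbert space and $\lambda\ge1$. We call a norm $\|\cdot\|$
on $Y$ \emph{$\lambda$-quadratic} if $\|x\|^2=\sup_{g\in\mathcal{G}}g(x)$, where $\mathcal{G}$ is a nonempty family of quadratic
forms such that
\begin{equation} \label{e3.2}
\lambda^{-2}|x|^2\le g(x)\le\lambda^2|x|^2 \ \text{ for every } g\in\mathcal{G} \text{ and } x\in Y.
\end{equation}
Every such family does define a norm, since each $\sqrt{g}$ is a norm.
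\begin{fact} \label{f3.1}
Every $(1+\eps)$-quadratic norm on $\ell_2$ is $\eps$-Euclidean.
\end{fact}
\begin{proof}
The estimate \eqref{e2.1} is immediate. For $g\in\mathcal{G}$ we have $g(y)\ge(1+\eps)^{-4}\|y\|^2$ and so, by the
parallelogram identity,
\[ g(x)+(1+\eps)^{-4}\|y\|^2\le\frac{g(x+y)+g(x-y)}{2}\le\frac{\|x+y\|^2+\|x-y\|^2}{2}. \]
Taking the supremum over $g$ we obtain \eqref{e2.2}.
\end{proof}

\noindent 3.3. \textbf{The mean ergodic theorem.} We write $\Fix(V)$ for the space of fixed points of an operator $V$.
The following classical result can be found in \cite[Chapter 2]{Kr}.
\begin{thm} \label{t3.2}
Let $V$ be a contraction on a reflexive Banach space. Then the averages $n^{-1}\sum_{j=0}^{n-1}V^j$ converge in the strong
operator topology to a projection $Q_V$ onto $\Fix(V)$, with $\|Q_V\|\le1$ and $Q_VV=Q_V$.
\end{thm}

\noindent 3.4. \textbf{An oscillating sequence.} Throughout the paper we set
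\begin{equation} \label{e3.3}
\varphi_n=\sin\big(\log(n+1)\big) \ \ (n\ge0) \ \ \text{ and } \ \ \gamma_n=\varphi_n-\varphi_{n-1} \ \ (n\ge1).
\end{equation}
Then $\varphi_0=0$, $\limsup\varphi_n=1$ and $\liminf\varphi_n=-1$. Moreover, $|\gamma_n|\le1/n$, so that $\sum_n\gamma_n^2<2$,
and every sum of consecutive terms of $(\gamma_n)$ lies in $[-2,2]$.


\section{A renorming lemma}

\noindent 4.1. \textbf{The lemma.} Let $H$ be a Hilbert space, let $A_1,\dots,A_N$ be contractions on $H$, and let
$k_1,\dots,k_N\in H$. For every word $w$ we define $z_w\in H$ recursively by
\begin{equation} \label{e4.1}
z_\emptyset=0 \ \ \text{ and } \ \ z_{iw}=k_i+A_i^*z_w.
\end{equation}
Given $\sigma>0$, we define operators on the Hilbert space $\R\oplus H$ by
\begin{equation} \label{e4.2}
T_i(a,y)=\big(a+\sigma\langle k_i,y\rangle,\,A_iy\big).
\end{equation}
It is well known that a bounded semigroup becomes contractive if one takes the supremum of the norm along orbits
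(see, e.g., \cite{RS}). We take this supremum in the first coordinate only, which preserves uniform convexity.
\begin{lem} \label{l4.1}
Assume that $|z_w|\le K$ for every word $w$. Then the formula
\begin{equation} \label{e4.3}
\|(a,y)\|^2=\sup_w\big(a+\sigma\langle z_w,y\rangle\big)^2+|y|^2
\end{equation}
defines a $(1+\sigma K)$-quadratic norm on $\R\oplus H$. Moreover, for every $x=(a,y)$ and every $i\in[N]$ we have
$|a|\le\|x\|$ and
\begin{equation} \label{e4.4}
\|x\|^2-\|T_ix\|^2\ge|y|^2-|A_iy|^2\ge0.
\end{equation}
\end{lem}
\begin{proof}
For $z\in H$ set $L_z(a,y)=(a+\sigma\langle z,y\rangle,y)$. On the Hilbert space $\R\oplus H$ the operator $L_z$ and its
inverse $L_{-z}$ have norm at most $1+\sigma|z|$. Hence the forms $x\mapsto|L_{z_w}x|^2$ satisfy \eqref{e3.2} with
$\lambda=1+\sigma K$. The empty word gives $|a|\le\|x\|$. Finally, by \eqref{e4.1},
\[ \|T_ix\|^2=\sup_w\big(a+\sigma\langle z_{iw},y\rangle\big)^2+|A_iy|^2\le\|x\|^2-|y|^2+|A_iy|^2, \]
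which is \eqref{e4.4}.
\end{proof}

\noindent 4.2. \textbf{Proof of part (a) of Theorem \ref{t2.2}.} Split the positive integers into successive intervals
$B_1,B_2,\dots$, where $B_m$ has $m$ elements, and set $b_m=\min B_m$. For $n\in B_m$ let $r(n)\in[2]$ be congruent to $m$
modulo $2$. Let $H$ be the space of square-summable sequences $(y_n)_{n\ge1}$ with the Hilbert norm
\[ |y|^2=\sum_{n\ge1}\Big(1+\frac1n\Big)y_n^2, \]
and let $(e_n)$ be the coordinate vectors. For $i\in[2]$ we define $A_i$ and $k_i$ by
\[ A_ie_n=\begin{cases} e_{n+1} & \text{if } r(n)=i,\\ 0 & \text{otherwise,}\end{cases}
\qquad \langle k_i,y\rangle=\sum_{m\equiv i \ (\mathrm{mod}\ 2)}\gamma_m\,y_{b_m}. \]
The weights $1+1/n$ are strictly decreasing, and so there are numbers $c_{i,n}>0$ with
\begin{equation} \label{e4.5}
|y|^2-|A_iy|^2=\sum_{n\ge1}c_{i,n}\,y_n^2 \ \text{ for every } y\in H.
\end{equation}
In particular, $A_1$ and $A_2$ are contractions.
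\begin{claim} \label{c4.2}
For every word $w$ we have $|z_w|\le4$.
\end{claim}
\begin{proof}
Write $w=(i_1,\dots,i_t)$. By a \emph{run} of $w$ we mean a maximal block of equal consecutive letters. For $n\ge1$ let
$\ell(n)$ be the largest $\ell\in\{0,\dots,t\}$ such that $i_j=r(n+j-1)$ for all $j\le\ell$, and consider the interval of
integers $M(n)=\{m:n\le b_m<n+\ell(n)\}$. By \eqref{e4.1} and induction on $t$,
\[ \langle z_w,e_n\rangle=\sum_{m\in M(n)}\gamma_m. \]
Suppose that $M(n)$ is nonempty, with least element $m$. There are two possibilities.
\begin{enumerate}
\item[(i)] We have $n=b_m$. If, in addition, $m+1\in M(n)$, then the first run of $w$ has length $m$.
\item[(ii)] We have $b_{m-1}<n<b_m$. Then the first run of $w$ has length $b_m-n$. If, in addition, $m+1\in M(n)$, then the
second run of $w$ has length $m$.
\end{enumerate}
It follows that for each $m$ there are at most two integers $n$ with $M(n)=\{m\}$, and that there are at most two integers $n$
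for which $M(n)$ has more than one element. Therefore,
\[ |z_w|^2\le\sum_{n\ge1}\langle z_w,e_n\rangle^2\le2\sum_{m\ge1}\gamma_m^2+2\cdot2^2<16, \]
and the claim is proved.
\end{proof}
We apply Lemma \ref{l4.1} with $\sigma=\eps/4$. By Fact \ref{f3.1}, the resulting norm is $\eps$-Euclidean, and $T_1,T_2$ are
contractions for it. To verify $(W)$, let $x^{(j)}=(a^{(j)},y^{(j)})$ be a bounded sequence with
$\|x^{(j)}\|-\|T_ix^{(j)}\|\to0$. By \eqref{e4.4} and \eqref{e4.5}, every coordinate of $y^{(j)}$ tends to zero. Thus
$(y^{(j)})$ is weakly null, and so is the sequence
\[ x^{(j)}-T_ix^{(j)}=\big(-\sigma\langle k_i,y^{(j)}\rangle,\,y^{(j)}-A_iy^{(j)}\big). \]
On the other hand, for every $n\in B_m$ we have
\[ T_{r(n)}\cdots T_{r(1)}(0,e_1)=(\sigma\varphi_m,e_{n+1}). \]
The first coordinate has no limit, and so this product does not converge weakly. \qed


\section{Three contractions satisfying condition $(S)$}

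Under condition $(S)$ the steps of an orbit tend to zero in norm. We must therefore replace the shifts of Subsection 4.2 by a
slow motion. In this section we prove the following proposition.
\begin{prop} \label{p5.1}
For every $\lambda>1$ there exist a separable infinite-dimensional Hilbert space $Y$, a $\lambda$-quadratic norm $\|\cdot\|$
on $Y$, and linear operators $T_1,T_2,T_3$ on $Y$ with the following properties.
\begin{enumerate}
\item[(a)] For every $i\in[3]$ and every $x\in Y$ we have
\begin{equation} \label{e5.1}
\|T_ix\|^2+\tfrac12\|x-T_ix\|^2\le\|x\|^2.
\end{equation}
\item[(b)] For every positive integer $q$, the three contractions $I+q^{-1}(T_i-I)$ have a random product which does not
converge weakly.
\end{enumerate}
\end{prop}
Since \eqref{e5.1} implies $(S)$, part (b) of Theorem \ref{t2.2} follows from the case $q=1$ and Fact \ref{f3.1}. Large values
of $q$ will be used in Section 6.
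\medskip

\noindent 5.1. \textbf{The operators.} In this section all congruences are modulo $3$. Let $H=L_2[0,\infty)$. For every integer
$n\ge0$ and every $i\in[3]$ we set
\[ C_n=[n,n+1), \quad J_n=[n,n+2), \quad \delta_n=4^{-n}, \quad E_i=\bigcup_{n\equiv i}J_n. \]
The intervals which form $E_i$ are pairwise disjoint, and
\begin{equation} \label{e5.2}
C_n\cap E_i=\emptyset \ \text{ if } i\equiv n+1.
\end{equation}
Let $U_i$ be the operator which translates by $\delta_n$ inside each of these intervals, discarding whatever leaves it.
That is,
\[ (U_iy)(s)=(y\one_{J_n})(s-\delta_n) \ \text{ if } s\in J_n \text{ and } n\equiv i, \]
and $U_iy$ vanishes outside $E_i$. We define
\begin{equation} \label{e5.3}
A_iy=\frac{y\one_{E_i}+U_iy}{2}, \qquad c_i=\sum_{n\equiv i}\gamma_{n+1}\one_{C_n}, \qquad k_i=c_i-A_i^*c_i.
\end{equation}
Note that $|c_i|^2<2$. Also, $A_i=(I+V_i)/2$ where $V_iy=U_iy-y\one_{[0,\infty)\setminus E_i}$. The two terms of $V_iy$ have
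disjoint supports and $|U_iy|\le|y\one_{E_i}|$, so $V_i$ is a contraction. Consequently,
\begin{equation} \label{e5.4}
|A_iy|^2+|y-A_iy|^2=\frac{|y|^2+|V_iy|^2}{2}\le|y|^2.
\end{equation}

\noindent 5.2. \textbf{The main estimate.} Let $(z_w)$ be defined by \eqref{e4.1} from the data in \eqref{e5.3}.
\begin{lem} \label{l5.2}
For every word $w$ we have $|z_w|\le20$.
\end{lem}
\begin{proof}
We first give a probabilistic description of $z_w$. A particle at a point $s\ge0$ responds to the letter $i$ as follows.
If $s\notin E_i$, then it dies. If $s\in J_n$ with $n\equiv i$, then a fair coin is tossed. On tails, the particle stays at $s$.
On heads, it jumps to $s+\delta_n$ if this point belongs to $J_n$, and it dies otherwise. Whenever the particle jumps from a
cell $C_n$ to the next cell $C_{n+1}$, it earns the amount $\gamma_{n+1}$. It keeps its earnings when it dies.

If $s\in J_n$ with $n\equiv i$, then for every $g\in H$ we have
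\[ (A_i^*g)(s)=\frac{g(s)+(g\one_{J_n})(s+\delta_n)}{2} \ \ \text{ and } \ \
k_i(s)=\frac{\gamma_{n+1}}{2}\,\one_{[n+1-\delta_n,\,n+1)}(s), \]
while both functions vanish outside $E_i$. Thus $A_i^*$ is the transition operator of the particle, and $k_i$ is the expected
amount earned in one step. By \eqref{e4.1}, it follows that $z_w(s)$ is the expected total amount earned by a particle which
starts at $s$ and reads $w$ from left to right.

The argument rests on the following two properties of this process.
\begin{enumerate}
\item[(P1)] A jump from $C_n$ to $C_{n+1}$ can occur only on the letter $i\equiv n$.
\item[(P2)] A particle in $C_n$ dies on the letter $i\equiv n+1$.
\end{enumerate}
Property (P1) holds because every jump takes place inside one interval $J_m$, and only $J_n$ meets both cells. Property (P2)
is \eqref{e5.2}.

Suppose first that some letter is missing from $w$. By (P1), the particle changes cell at most twice. Hence
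$|z_w(s)|\le2/(n+1)$ for $s\in C_n$, and so $|z_w|\le3$.

Suppose now that $w$ contains all three letters, and let $\tau$ be the length of its shortest initial segment which does so.
By (P1), the particle changes cell at most twice in the first $\tau-1$ steps, and at most three times in the first $\tau$ steps.
Let $p(s)$ be the probability that the particle which starts at $s$ is alive after $\tau$ steps. The amount earned after step
$\tau$ is a sum of consecutive terms of $(\gamma_n)$. Therefore,
\begin{equation} \label{e5.5}
|z_w(s)|\le\frac{3}{n+1}+2p(s) \ \text{ for every } s\in C_n.
\end{equation}
Set $u_n=\tau4^{-n}$. We will show that
\begin{equation} \label{e5.6}
\int_{C_n}p(s)\,ds\le\min\Big\{4u_n,\frac{128}{u_n}\Big\}.
\end{equation}

Fix $s\in C_n$ and assume that the particle is alive after $\tau$ steps. By (P2), it has left $C_n$. Every jump which starts
in $C_n$ has length at most $4^{1-n}$, and so $n+1-s\le4u_n$. This gives the first bound in \eqref{e5.6}.

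For the second bound, toss $\tau$ coins in advance and let $B$ be the number of heads. If the particle is alive after $\tau$
steps, then it has made exactly $B$ jumps. Each of them started in $[n,n+3)$, and hence had length at least $4^{-n-2}$. The
total displacement is less than $4$, so that $B+1\le4^{n+3}$. Since
\[ \E\,\frac{1}{B+1}=\frac{2^{-\tau}}{\tau+1}\sum_{b=0}^{\tau}\binom{\tau+1}{b+1}\le\frac{2}{\tau}, \]
Markov's inequality yields $p(s)\le2\cdot4^{n+3}/\tau=128/u_n$. Thus \eqref{e5.6} holds.

The sequence $(u_n)$ is geometric with ratio $1/4$. We use the first bound in \eqref{e5.6} when $u_n\le6$ and the second when
$u_n>6$, and we obtain
\[ \int_0^\infty p^2\le\int_0^\infty p\le\frac43\Big(24+\frac{128}{6}\Big)<64. \]
By \eqref{e5.5}, we conclude that $|z_w|\le3\pi/\sqrt6+16<20$.
\end{proof}

\noindent 5.3. \textbf{Proof of Proposition \ref{p5.1}.} Fix $0<\sigma\le1/80$ with $1+20\sigma\le\lambda$. Let
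$Y=\R\oplus H$, and let $T_1,T_2,T_3$ and $\|\cdot\|$ be as in \eqref{e4.2} and \eqref{e4.3}. By Lemmas \ref{l4.1} and
\ref{l5.2}, this norm is $(1+20\sigma)$-quadratic, and hence $\lambda$-quadratic. For every $d\in H$ and either choice of sign,
\begin{equation} \label{e5.7}
\|(\pm\sigma\langle c_i,d\rangle,d)\|^2\le(1+20\sigma)^2(1+2\sigma^2)|d|^2\le2|d|^2.
\end{equation}
Let $x=(a,y)\in Y$. By \eqref{e5.3}, we have $\langle k_i,y\rangle=\langle c_i,y-A_iy\rangle$. Hence, by \eqref{e5.7},
\eqref{e5.4} and \eqref{e4.4},
\[ \tfrac12\|x-T_ix\|^2\le|y-A_iy|^2\le|y|^2-|A_iy|^2\le\|x\|^2-\|T_ix\|^2. \]
This proves part (a).

For part (b), fix $q$ and set $\widetilde T_i=I+q^{-1}(T_i-I)$ and $\widetilde A_i=I+q^{-1}(A_i-I)$. Then
$\widetilde T_i(a,y)=(a+\sigma\langle c_i,y-\widetilde A_iy\rangle,\widetilde A_iy)$. By telescoping, for every $t\ge1$,
\begin{equation} \label{e5.8}
\widetilde T_i^{\,t}(a,y)=\big(a+\sigma\langle c_i,y-\widetilde A_i^{\,t}y\rangle,\,\widetilde A_i^{\,t}y\big).
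\end{equation}
For every $n\ge0$, taking $i\equiv n$, we define
\[ t_n=2q\cdot4^n, \qquad W_n=\widetilde T_i^{\,t_n}, \qquad \xi_n=(\sigma\varphi_n,\one_{C_n}). \]
\begin{claim} \label{c5.3}
For every $n\ge0$ we have $\|W_n\xi_n-\xi_{n+1}\|\le2^{1-n/2}$.
\end{claim}
\begin{proof}
Let $i\equiv n$. The space of functions supported in $J_n$ is invariant under $U_i$, and on this space
$\widetilde A_i=(1-\frac1{2q})I+\frac1{2q}U_i$. Hence
\[ \widetilde A_i^{\,t_n}\one_{C_n}=\E\,\one_{(C_n+B\delta_n)\cap J_n}, \]
where $B$ is a binomial random variable with parameters $t_n$ and $1/(2q)$. The mean of $B$ is $4^n$ and its variance is at
most $4^n$. Thus, by convexity, the vector $d=\widetilde A_i^{\,t_n}\one_{C_n}-\one_{C_{n+1}}$ satisfies
\[ |d|^2\le\E\,\big|\one_{(C_n+B\delta_n)\cap J_n}-\one_{C_{n+1}}\big|^2\le2\,\E\,|B\delta_n-1|\le2^{1-n}. \]
Since $\langle c_i,\one_{C_n}-\one_{C_{n+1}}\rangle=\gamma_{n+1}$, formula \eqref{e5.8} gives
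$W_n\xi_n-\xi_{n+1}=(-\sigma\langle c_i,d\rangle,d)$. The claim now follows from \eqref{e5.7}.
\end{proof}
Select $n_0$ with $\sum_{n\ge n_0}2^{1-n/2}\le\sigma/2$. The operators $W_n$ are contractions and so, by Claim \ref{c5.3},
\[ \|W_n\cdots W_{n_0}\xi_{n_0}-\xi_{n+1}\|\le\sigma/2 \ \text{ for every } n\ge n_0. \]
Therefore, the first coordinate of $W_n\cdots W_{n_0}\xi_{n_0}$ is within $\sigma/2$ of $\sigma\varphi_{n+1}$. Its upper limit
is at least $\sigma/2$, and its lower limit is at most $-\sigma/2$. The operators $W_n\cdots W_{n_0}$ form a subsequence of a
random product of $\widetilde T_1,\widetilde T_2,\widetilde T_3$, and so this product does not converge weakly. \qed


\section{From contractions to projections}

\noindent 6.1. \textbf{A dilation.} We now show that, at the cost of one additional operator, contractions satisfying
\eqref{e5.1} can be simulated by projections. Passing to a product space is a familiar device in the theory of projection
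methods (see \cite{Pi}). Here the projections are oblique, and the point is to find a norm for which all of them are contractive.
\begin{prop} \label{p6.1}
Let $1\le\lambda<\lambda'$, let $Y\neq\{0\}$ be a Hilbert space with a $\lambda$-quadratic norm $\|\cdot\|$, and let
$T_1,\dots,T_N$ be linear operators on $Y$ satisfying \eqref{e5.1}. Then there exist a positive integer $q$, a
$\lambda'$-quadratic norm $\|\cdot\|_Z$ on the Hilbert space $Z=Y\oplus Y^N$, and projections $P_0,\dots,P_N$ of norm one on
$(Z,\|\cdot\|_Z)$ such that $P_1,\dots,P_N$ commute and
\begin{equation} \label{e6.1}
P_0P_i(x,0)=\big(x+q^{-1}(T_ix-x),\,0\big)
\end{equation}
for every $i\in[N]$ and every $x\in Y$.
\end{prop}
\begin{proof}
Let $m\ge N$ be an integer, to be chosen later, and set
\[ \alpha=\frac1m, \qquad \beta=\frac1{4m}, \qquad q=4m^2, \qquad D_i=T_i-I. \]
Thus $\alpha\beta=1/q$ and $2\beta^2=1/(2q)$. For $z=(x,s_1,\dots,s_N)\in Z$ let
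\[ P_0z=\Big(x+\alpha\sum_{i=1}^Ns_i,\,0,\dots,0\Big), \]
and for $i\in[N]$ let $P_iz$ be obtained from $z$ by replacing $s_i$ with $\beta D_ix$. These operators are nonzero projections,
$P_1,\dots,P_N$ commute, and \eqref{e6.1} holds.

For $\Gamma\subseteq[N]$ set $P_\Gamma=\prod_{i\in\Gamma}P_i$. We define
\[ G(z)=\Big\|x+\alpha\sum_{i=1}^Ns_i\Big\|^2+\sum_{i=1}^N\|s_i\|^2, \qquad
G_\Gamma(z)=G(P_\Gamma z)+\sum_{i\in\Gamma}\|s_i-\beta D_ix\|^2, \]
and
\begin{equation} \label{e6.2}
\|z\|_Z^2=\max_{\Gamma\subseteq[N]}G_\Gamma(z).
\end{equation}

First we check that \eqref{e6.2} is a $\lambda'$-quadratic norm if $m$ is large. Each $G_\Gamma$ is a finite sum
$\sum_j\|L_jz\|^2$ with $L_j\colon Z\to Y$ linear. Hence $G_\Gamma$ is a supremum of quadratic forms, each lying between
$\lambda^{-2}\sum_j|L_jz|^2$ and $\lambda^2\sum_j|L_jz|^2$. If we replace $\alpha$ and $\beta$ by zero, then the vectors $L_jz$
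become $x,s_1,\dots,s_N$, each occurring once, together with some zero vectors. So the map $z\mapsto(L_jz)_j$ differs from an
isometry of Hilbert spaces by an operator of norm $O(1/m)$, where the implied constant depends only on $N$ and $\lambda$.
For $m$ large enough, all the forms therefore satisfy \eqref{e3.2} with $\lambda'$ in place of $\lambda$. We fix such an $m$.

Next, for every $j\in[N]$ and every $\Gamma\subseteq[N]$ we have
\[ G_\Gamma(P_jz)=G(P_{\Gamma\cup\{j\}}z)+\sum_{i\in\Gamma\setminus\{j\}}\|s_i-\beta D_ix\|^2\le G_{\Gamma\cup\{j\}}(z), \]
and so $\|P_jz\|_Z\le\|z\|_Z$.

It remains to treat $P_0$. As $q\ge N$, the vector $x+q^{-1}\sum_{i\in\Gamma}D_ix$ is a convex combination of $x$ and the
vectors $T_ix$ $(i\in\Gamma)$, in which each $T_ix$ has weight $1/q$. By \eqref{e5.1},
\begin{align*}
G_\Gamma(x,0) & =\Big\|x+\frac1q\sum_{i\in\Gamma}D_ix\Big\|^2+2\beta^2\sum_{i\in\Gamma}\|D_ix\|^2\\
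& \le\|x\|^2+\Big(2\beta^2-\frac1{2q}\Big)\sum_{i\in\Gamma}\|D_ix\|^2=\|x\|^2.
\end{align*}
Thus $\|(x,0)\|_Z=\|x\|$ for every $x\in Y$. It follows that $\|P_0z\|_Z^2\le G_\emptyset(z)\le\|z\|_Z^2$, as required.
\end{proof}

\noindent 6.2. \textbf{Proof of Theorem \ref{t2.1}.} Let $Y$ and $T_1,T_2,T_3$ be given by Proposition \ref{p5.1} for
$\lambda=1+\eps/2$, and apply Proposition \ref{p6.1} with $N=3$ and $\lambda'=1+\eps$. The Hilbert space $Z$ is isometric to
$\ell_2$ and, by Fact \ref{f3.1}, the norm $\|\cdot\|_Z$ is $\eps$-Euclidean. For the resulting integer $q$, take a random
product of the operators $I+q^{-1}(T_i-I)$ which does not converge weakly at some $x\in Y$. Replace each factor
$I+q^{-1}(T_i-I)$ by $P_0P_i$. By \eqref{e6.1}, we obtain a random product of $P_0,P_1,P_2,P_3$ which does not converge weakly
at $(x,0)$. \qed


\section{Convergence for small families}

Throughout this section $X$ is a reflexive Banach space, $T_1,\dots,T_N$ are contractions on $X$ satisfying $(S)$, and
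$F=\bigcap_{i=1}^N\Fix(T_i)$. We say that a sequence $(u_j)$ in $X$ is \emph{asymptotically fixed} if $\|T_iu_j-u_j\|\to0$ for
every $i\in[N]$. A \emph{weak cluster point} of a sequence is the weak limit of one of its subsequences. Note that every weak
cluster point of an asymptotically fixed sequence belongs to $F$.
\medskip

\noindent 7.1. \textbf{A superposition argument.} Let $M=N^{-1}\sum_{i=1}^NT_i$. If $Mx=x$, then $\|T_ix\|=\|x\|$ for every $i$,
and so $x\in F$ by $(S)$. Hence the operator $Q=Q_M$ of Theorem \ref{t3.2} is a projection onto $F$. In general $Q$ is not
constant along orbits. The following proposition will serve as a substitute.
\begin{prop} \label{p7.1}
Let $(u_j)$ be weakly null and asymptotically fixed, and let $(w_j)$ be an arbitrary sequence of words. Then the sequence
$(QT_{w_j}u_j)$ is weakly null.
\end{prop}
\begin{proof}
Set $h_j=QT_{w_j}u_j\in F$ and suppose that $(h_j)$ is not weakly null. After passing to a subsequence, there exist $c>0$ and
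$x^*\in X^*$ of norm one such that $x^*(h_j)\ge c$ for every $j$.

Let $\mathcal{C}$ be the set of all finite convex combinations of the operators $T_w$. It is a semigroup of contractions which
fix $F$ pointwise and, by \eqref{e3.1},
\begin{equation} \label{e7.1}
\|Ru_j-u_j\|\to0 \ \text{ for every } R\in\mathcal{C}.
\end{equation}
Composing $T_{w_j}$ with a long enough average of powers of $M$, we find $R_j\in\mathcal{C}$ with $\|R_ju_j-h_j\|\le c/4$.
Using \eqref{e7.1}, we select recursively $j_1<j_2<\cdots$ such that
\[ \|R_{j_{l-1}}\cdots R_{j_1}u_{j_l}-u_{j_l}\|\le c/4 \ \text{ for every } l\ge2. \]
Fix $L\ge1$ and set $R=R_{j_L}\cdots R_{j_1}$. For $l\le L$, the first $l-1$ factors move $u_{j_l}$ by at most $c/4$, the next
factor sends $u_{j_l}$ to within $c/4$ of $h_{j_l}$, and the remaining factors fix $h_{j_l}$. Hence
$\|Ru_{j_l}-h_{j_l}\|\le c/2$. Consequently, every convex combination $u$ of $u_{j_1},\dots,u_{j_L}$ satisfies
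\[ \|u\|\ge x^*(Ru)\ge c/2. \]
Since $L$ is arbitrary and $(u_{j_l})$ is weakly null, this contradicts Mazur's theorem.
\end{proof}

\noindent 7.2. \textbf{A criterion for weak convergence.} Fix $x_0\in X$ and a map $r$, and set $x_n=T_{r(n)}x_{n-1}$ for
$n\ge1$. The sequence $(\|x_n\|)$ is nonincreasing, and hence convergent. Applying $(S)$ along each of the sets $\{n:r(n)=i\}$
we see that
\begin{equation} \label{e7.2}
\|x_n-x_{n-1}\|\to0.
\end{equation}
\begin{lem} \label{l7.2}
The sequence $(x_n)$ converges weakly in each of the following cases.
\begin{enumerate}
\item[(a)] The map $r$ is eventually periodic.
\item[(b)] There exist integers $n_1<n_2<\cdots$ and a finite set $\mathcal{V}$ of words such that \emph{(i)} the sequence
$(x_{n_j})$ is asymptotically fixed, and \emph{(ii)} whenever $n_j\le m<n_{j+1}$, one of $x_m,x_{m-1}$ equals
$T_v^{\,t}x_{n_j}$ for some $v\in\mathcal{V}$ and some $t\ge0$.
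\end{enumerate}
\end{lem}
\begin{proof}
By reflexivity, it is enough to show that $(x_n)$ has only one weak cluster point.

(a) Assume that $r$ is periodic after time $n_0$, and let $V$ be the product over the first period. By \eqref{e7.2}, every weak
cluster point $g$ of $(x_n)$ is a weak cluster point of $(V^tx_{n_0})$ and satisfies $Vg=g$. By Theorem \ref{t3.2}, we have
$g=Q_Vg=Q_Vx_{n_0}$.

(b) Let $g$ be a weak cluster point of $(x_n)$. By (ii), \eqref{e7.2} and reflexivity, there exist an operator $V=T_v$, a
subsequence $(y_l)$ of $(x_{n_j})$ and integers $t_l\ge0$ such that $V^{t_l}y_l\to g$ weakly and $(y_l)$ has a weak limit $f$.
By (i), we have $f\in F$ and
\[ \|V^{t_l+1}y_l-V^{t_l}y_l\|\le\|Vy_l-y_l\|\to0. \]
Thus $Vg=g$. Since $Q_VV^{t_l}y_l=Q_Vy_l$, we obtain that $g=Q_Vg=Q_Vf=f$. We have shown that every weak cluster point $g$ of
$(x_n)$ belongs to $F$ and is the weak limit of a subsequence $(y_l)$ of $(x_{n_j})$.

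Now let $g'$ be a second weak cluster point. We can select words $w_l$ such that $T_{w_l}y_l\to g'$ weakly. The sequence
$u_l=y_l-g$ is weakly null and asymptotically fixed, and $T_{w_l}u_l\to g'-g$ weakly. By Proposition \ref{p7.1}, we have
$Q(g'-g)=0$. As $g'-g\in F$, we conclude that $g'=g$.
\end{proof}

\noindent 7.3. \textbf{Proof of Theorem \ref{t2.3}.} We look at the times when all the operators are used in quick succession.
This idea is familiar from the work of Bruck \cite{Br} and of Dye and Reich \cite{DR} on three nonlinear projections in
Hilbert space.

(a) Let $N=2$. By Lemma \ref{l7.2}, we may assume that $r$ is not eventually constant. Let $n_1<n_2<\cdots$ be the integers $n$
with $r(n)\neq r(n+1)$. For every $n\ge1$ we have
\[ \|T_{r(n+1)}x_n-x_n\|=\|x_{n+1}-x_n\| \ \ \text{ and } \ \ \|T_{r(n)}x_n-x_n\|\le\|x_n-x_{n-1}\|. \]
By \eqref{e7.2}, the sequence $(x_{n_j})$ is asymptotically fixed. If $n_j\le m<n_{j+1}$, then $x_m=T_i^{\,m-n_j}x_{n_j}$ with
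$i=r(n_j+1)$. Thus part (b) of Lemma \ref{l7.2} applies.

(b) Let $N=3$, and let $T_1,T_2,T_3$ be projections of norm one on a uniformly convex space. The space is reflexive and the
projections satisfy $(S)$. If $r$ is eventually constant, then so is $(x_n)$. Otherwise, after deleting repetitions, we may
assume that $r(n+1)\neq r(n)$ for every $n$. By Lemma \ref{l7.2}, we may also assume that $r$ is not eventually periodic.
Then there are infinitely many $n\ge2$ for which $r(n-1),r(n),r(n+1)$ are distinct. We enumerate them as $n_1<n_2<\cdots$.

The range of each of the three projections contains one of $x_{n_j-1},x_{n_j},x_{n_j+1}$. Hence, by \eqref{e7.2}, the sequence
$(x_{n_j})$ is asymptotically fixed. Moreover, we have $r(n+1)=r(n-1)$ whenever $n_j<n<n_{j+1}$. It follows that
\[ x_{n_j+2t}=\big(T_{r(n_j)}T_{r(n_j+1)}\big)^t\,x_{n_j} \ \text{ whenever } n_j\le n_j+2t\le n_{j+1}. \]
So part (b) of Lemma \ref{l7.2} applies, with $\mathcal{V}$ the set of words of length two. This finishes the proof of
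Theorem \ref{t2.3}. \qed


\end{document}
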